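\documentclass[a4paper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\rint}{\operatorname{rint}}
\newcommand{\cconv}{\overline{\operatorname{conv}}\,}
\newcommand{\mainproof}[1]{\medskip\noindent\rule{4cm}{1.6pt}\par\smallskip\noindent\textit{Proof of #1.}\ }
\numberwithin{equation}{section}

\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\newtheorem*{theoremD*}{Theorem D}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
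\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\title{Unique Representation of Maximal Monotone Operators\\ Is Generic in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Maximal monotone operators with only one convex representative function have been conjectured to be either skew linear maps or subdifferentials of a special form. We prove that in infinite dimensions unique representation is generic in the sense of Baire. This holds among all maximal monotone operators when the dual space is separable, and among limits of finite-dimensional monotone maps in every infinite-dimensional Banach space. We also characterize unique representation in every Banach space: by continuity of representative functions under graph convergence in infinite dimensions, and by two geometric conditions on the graph in finite dimensions. As a consequence, the conjecture that paramonotone uniquely representable operators are subdifferentials holds in a Banach space exactly when the space is finite dimensional.
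\end{abstract}

\section{Introduction}

Let $X$ be a nonzero real Banach space with dual $X^*$, and put $Z=X\times X^*$. For $z=(x,x^*)$ and $w=(y,y^*)$ we write
\[
q(z):=\langle x,x^*\rangle,\qquad z\cdot w:=\langle x,y^*\rangle+\langle y,x^*\rangle .
\]
A set $G\subseteq Z$ is monotone if $q(m-m')\ge0$ for all $m,m'\in G$, and an operator $A:X\rightrightarrows X^*$ is monotone if its graph $\Gr(A)$ is. The \emph{Fitzpatrick family} $\mathcal F_A$ of a maximal monotone operator $A$ consists of the convex, norm lower semicontinuous (lsc) functions $h:Z\to\R\cup\{+\infty\}$ with $h\ge q$ on $Z$ and $h=q$ on $\Gr(A)$. Its members are the \emph{representative functions} of $A$. The smallest is the Fitzpatrick function \cite{Fitz}
\[
F_A(z):=\sup_{m\in\Gr(A)}\{z\cdot m-q(m)\},
\]
and the largest, $P_A$, is the lsc convex hull of the function equal to $q$ on $\Gr(A)$ and to $+\infty$ elsewhere \cite{BS}. Following Armeniakos and Daniilidis \cite{AD}, we call $A$ \emph{uniquely representable} if $F_A=P_A$.

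Few such operators are known. Normal cone operators and subdifferentials of sublinear functions are uniquely representable \cite{BBBRW}. A bounded linear monotone operator is uniquely representable precisely when it is skew \cite{BBW}; see \cite{BWY} for linear relations. In \cite{AD} it is proved that a $3$-monotone uniquely representable operator is a subdifferential $\partial f$, and that $f$ is then the sum of a support function, an indicator function and an affine function. The second result is obtained there in finite dimensions and, under interiority assumptions, in spaces with the Radon--Nikod\'ym property.

The problem of characterizing unique representation for general maximal monotone operators is posed in \cite{AD}, together with two conjectures.
\begin{itemize}
\item[(I)] Apart from these subdifferentials, only skew linear operators are uniquely representable \cite[Conjecture~4.16]{AD}.
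\item[(II)] A uniquely representable operator which is paramonotone (respectively, $3^*$-monotone) is a subdifferential \cite[Remark~3.6]{AD}.
\end{itemize}
A simple planar example refutes (I) and the $3^*$ version of (II); see Example~\ref{ex:disc}. One could still hope to repair (I) by lengthening the list. This leads to the question behind the present work:
\begin{center}
\emph{Is unique representation an exceptional property, and what characterizes it?}
\end{center}

\textit{Contributions.}\medskip

We consider two spaces of operators. The first is the set $\mathcal M(X)$ of all maximal monotone operators, with the topology of graph convergence. For the second, call a map $A:X\to X^*$ \emph{cylindrical} if $A=T^*\circ B\circ T$, where $T:X\to\R^n$ is bounded, linear and onto, and $B:\R^n\to\R^n$ is continuous and monotone. Given $0<\rho\le+\infty$, let $\mathcal K_\rho(X)$ be the closure, for uniform convergence on bounded sets, of the cylindrical maps with $\|Ax\|<\rho$ for all $x$. If $X$ is reflexive and has a Schauder basis, then $\mathcal K_\infty(X)$ is the space of all completely continuous monotone maps. Both $\mathcal M(X)$ and $\mathcal K_\rho(X)$ are Baire spaces, and a property is \emph{generic} if it holds on a dense $G_\delta$ set.

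\begin{theoremA*}
Let $X$ be an infinite-dimensional Banach space.\smallskip\\
{\normalfont(i).} For every $0<\rho\le+\infty$, a generic element of $\mathcal K_\rho(X)$ is uniquely representable, paramonotone and not $3$-monotone.\smallskip\\
{\normalfont(ii).} If $X^*$ is separable, a generic element of $\mathcal M(X)$ is uniquely representable.
\end{theoremA*}

We prove (ii) in a relative form (Theorem~\ref{thm:ext}). It shows, for instance, that \emph{every} maximal monotone operator on $\ell^2$ extends to a uniquely representable operator on $\ell^2\oplus\ell^2$. A list of uniquely representable operators would thus contain all maximal monotone operators on $\ell^2$ as restrictions. Generic zeros and resolvents of maximal monotone operators were studied by Wang \cite{Wang}, for a stronger topology (see Proposition~\ref{prop:nowhere}). Closer in spirit to Theorem~A is the result of Eisner and M\'atrai \cite{EM} that a generic linear contraction of $\ell^2$, for the strong operator topology, is a co-isometry.

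Our second result characterizes unique representation. By Attouch's theorem \cite{Attouch}, graph convergence of subdifferentials in a reflexive space amounts to Mosco convergence of their normalized potentials. Versions for representative functions are studied in \cite{PZ,RRS,GL}. In particular, \cite[Theorem~2.10]{RRS} relates graph convergence to one-sided limit inequalities for $F_A$ and $P_A$. We show that in infinite dimensions both bounds are exact, however the representative functions are chosen.

\begin{theoremB*}
Let $X$ be an infinite-dimensional Banach space, and choose any $h_B\in\mathcal F_B$ for each $B\in\mathcal M(X)$. For every $A\in\mathcal M(X)$, the lower and upper epi-limits of $h_B$ as $B\to A$ are $F_A$ and $P_A$, respectively. Hence the following are equivalent:\smallskip\\
{\normalfont(i).} $A$ is uniquely representable;\smallskip\\
{\normalfont(ii).} $h_B$ epi-converges to $h_A$ as $B\to A$.
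\end{theoremB*}

In finite dimensions the uniquely representable operators are nowhere dense, and they can be recognized from the shape of the graph. For $m\in\Gr(A)$ put
\[
\Lambda(m):=\{m'\in\Gr(A):\ q(m-m')=0\}.
\]
This set is a union of segments of the graph issuing from $m$.

\begin{theoremC*}
Let $X$ be finite dimensional, $A\in\mathcal M(X)$ and $D=\cconv\Gr(A)$. Then $A$ is uniquely representable if and only if both of the following hold:\smallskip\\
$(C_1)$ the sets $\cconv\Lambda(m)$, $m\in\Gr(A)$, cover the relative interior of $D$;\smallskip\\
$(C_2)$ $D$ is the intersection of a (possibly empty) family of half-spaces $\{z:z\cdot d\le\tau\}$ with $q(d)=0$.
\end{theoremC*}

Theorems~A and~C together decide the paramonotone version of (II) in every Banach space.

\begin{theoremD*}
Every paramonotone uniquely representable operator on $X$ is a subdifferential if and only if $\dim X<\infty$.
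\end{theoremD*}

\noindent\textit{Organization of the paper.} Section~2 collects definitions and classical facts. Theorems~A and~B are proved in Section~3, and Theorems~C and~D in Section~4.

\section{Preliminaries}

We equip $Z$ with the norm $\|x\|+\|x^*\|$. Then $|z\cdot w|\le\|z\|\|w\|$, and
\[
q(z\pm w)=q(z)\pm z\cdot w+q(w),\qquad z\cdot z=2q(z).
\]
The support function and the normal cone of a convex set $C$ are denoted by $\sigma_C$ and $N_C$, and the Euclidean norm by $|\cdot|$.\medskip

\noindent\textbf{Monotone operators.} An operator $A$ is \emph{$3$-monotone} if $\sum_{i=1}^3\langle a_{i+1}-a_i,a_i^*\rangle\le0$ whenever $a_i^*\in Aa_i$ and $a_4=a_1$. Every subdifferential has this property. A monotone operator is \emph{paramonotone} if $x^*\in Ax$, $y^*\in Ay$ and $\langle x-y,x^*-y^*\rangle=0$ imply $y^*\in Ax$ and $x^*\in Ay$. It is \emph{$3^*$-monotone} if $F_A$ is finite on $\dom A\times\operatorname{Im}A$. A monotone operator with bounded range is $3^*$-monotone, since $\langle x-a,y^*-a^*\rangle\ge\langle x-y,y^*-a^*\rangle$ for $y^*\in Ay$ and $a^*\in Aa$.

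Every monotone set has a maximal monotone extension, and every continuous monotone map $X\to X^*$ is maximal monotone. A maximal monotone operator $A$ has a closed graph, and the sets $A^{-1}(x^*)$ are closed and convex.\medskip

\noindent\textbf{Representative functions.} The epigraph of $P_A$ is the norm-closed convex hull of the set $\{(m,t):m\in\Gr(A),\ t\ge q(m)\}$. We use the following properties \cite{Fitz,BS}.

\begin{Fact}\label{fact:F}
Let $A\in\mathcal M(X)$. Then $F_A,P_A\in\mathcal F_A$, every $h\in\mathcal F_A$ satisfies $F_A\le h\le P_A$, and $\Gr(A)=\{F_A=q\}$. Moreover $F_A(z)+P_A(w)\ge z\cdot w$ for all $z,w\in Z$. If $X$ is reflexive, then $P_A(w)=\sup_{z\in Z}\{z\cdot w-F_A(z)\}$.
\end{Fact}

In a reflexive space, unique representation is therefore equivalent to
\begin{equation}\label{eq:add}
F_A(z)+F_A(w)\ge z\cdot w\qquad\text{for all }z,w\in Z,
\end{equation}
as in \cite[Lemma~3.1]{AD}. In general spaces we shall prove $P_A\le F_A$ directly. Unique representation is invariant under translations of the graph, because the functions $z\mapsto h(z+w)-z\cdot w-q(w)$, $h\in\mathcal F_A$, form the Fitzpatrick family of $\Gr(A)-w$.\medskip

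\noindent\textbf{Graph convergence and epi-limits.} The topology of $\mathcal M(X)$ has the basis
\[
[U_1,\dots,U_n]:=\{B\in\mathcal M(X):\ \Gr(B)\cap U_i\ne\varnothing\text{ for all }i\},\qquad U_i\subseteq Z\text{ open}.
\]
Thus $A_\alpha\to A$ means that $\operatorname{dist}(m,\Gr(A_\alpha))\to0$ for each $m\in\Gr(A)$. By maximality, this is the usual Painlev\'e--Kuratowski convergence of graphs. For every neighborhood $\mathcal U$ of $A$ there is a finite set $\Sigma\subseteq\Gr(A)$ such that
\begin{equation}\label{eq:finite}
B\in\mathcal M(X),\ \ \Sigma\subseteq\Gr(B)\quad\Longrightarrow\quad B\in\mathcal U .
\end{equation}
The lower and upper epi-limits in Theorem~B are
\[
h^-(z):=\sup_{\e>0}\ \sup_{\mathcal U}\ \inf_{B\in\mathcal U}\ \inf_{\|w-z\|<\e}h_B(w),\qquad
h^+(z):=\sup_{\e>0}\ \inf_{\mathcal U}\ \sup_{B\in\mathcal U}\ \inf_{\|w-z\|<\e}h_B(w),
\]
where $\mathcal U$ runs over the neighborhoods of $A$. Epi-convergence to $h$ means $h^-=h^+=h$. For a net of functions, neighborhoods are replaced by tails.\medskip

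\noindent\textbf{The spaces $\mathcal K_\rho(X)$.} These spaces are completely metrizable. Their elements are continuous, monotone and bounded on bounded sets. They are also completely continuous, that is, they map weakly convergent sequences to norm convergent ones.

Conversely, let $X$ be reflexive with basis projections $\pi_n$, and let $A$ be monotone and completely continuous. Since $\pi_n^*\to I$ pointwise, $x_k\rightharpoonup x$ and $n_k\to\infty$ imply $\pi_{n_k}x_k\rightharpoonup x$, hence $\pi_{n_k}^*A\pi_{n_k}x_k-Ax_k\to0$. By weak sequential compactness, the cylindrical maps $\pi_n^*A\pi_n$ converge to $A$ uniformly on bounded sets. This justifies the description of $\mathcal K_\infty(X)$ in the introduction.\medskip

\noindent\textbf{Two classical facts.} We need the Hartman--Stampacchia theorem \cite{HS} and Helly's theorem (see \cite{Meg}).

\begin{Fact}\label{fact:HS}
If $C\subseteq\R^p$ is nonempty, compact and convex and $g:C\to\R^p$ is continuous, then $g(\lambda)\in N_C(\lambda)$ for some $\lambda\in C$.
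\end{Fact}

\begin{Fact}\label{fact:Helly}
Given $y^{**}\in X^{**}$ and a finite subset of $X^*$, there is $y\in X$ which agrees with $y^{**}$ on this subset and satisfies $\|y\|\le\|y^{**}\|+1$.
\end{Fact}

\section{Case of Infinite-Dimensional Spaces}

\subsection{A Dense Class of Operators with Unique Representative}

Let $L:X\to\R^p$ be bounded, linear and onto, let $S$ be a skew-symmetric $p\times p$ matrix, and let $C\subseteq\R^p$ be nonempty, compact and convex. We call $A=L^*(S+N_C)^{-1}L$ a \emph{model operator}. Its graph is the monotone set
\[
\Gr(A)=\{(a,L^*\mu):\ \mu\in C,\ La-S\mu\in N_C(\mu)\}.
\]
The next proposition is a variant of the normal cone case of \cite{BBBRW}. We give a direct proof, because we shall reuse the points constructed in it.

\begin{Prop}\label{prop:model}
A model operator $A$ is maximal monotone and uniquely representable, and
\begin{equation}\label{eq:model}
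F_A(x,x^*)=\begin{cases}\sigma_C(Lx-S\lambda),&\text{if }x^*=L^*\lambda\text{ with }\lambda\in C,\\ +\infty,&\text{otherwise.}\end{cases}
\end{equation}
\end{Prop}

\begin{proof}
Translations by $\ker L\times\{0\}$ preserve $\Gr(A)$ and the values of $q$ on it. Hence $F_A(x,x^*)=+\infty$ unless $x^*$ vanishes on $\ker L$, that is, unless $x^*=L^*\lambda$ for a (unique) $\lambda\in\R^p$. In that case, writing $La=S\mu+\nu$ and using that $L$ is onto,
\[
F_A(x,L^*\lambda)=\sup\{\langle Lx-S\lambda,\mu\rangle+\langle\nu,\lambda-\mu\rangle:\ \mu\in C,\ \nu\in N_C(\mu)\}.
\]
If $\lambda\in C$, the best choice is $\nu=0$. Otherwise, take for $\mu$ the projection of $\lambda$ onto $C$ and for $\nu$ a large multiple of $\lambda-\mu$. This proves \eqref{eq:model}. By this formula, $F_A(z)\le q(z)$ only if $z\in\Gr(A)$, so $A$ is maximal.

Now let $x\in X$, $\lambda\in C$ and $0<t<1$. Put $v=Lx-S\lambda$, choose $\mu\in C$ with $\langle v,\mu\rangle=\sigma_C(v)$, and let $J$ be a linear right inverse of $L$. The points
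\begin{equation}\label{eq:two}
m_1=(x-Jv,\,L^*\lambda),\qquad m_2=\bigl(J(S\mu+v/t),\,L^*\mu\bigr)
\end{equation}
belong to $\Gr(A)$, with $q(m_1)=0$ and $q(m_2)=\sigma_C(v)/t$. Thus
\begin{equation}\label{eq:comb}
\begin{aligned}
(1-t)m_1+tm_2&=(x,L^*\lambda)+t\bigl(JS\mu+Jv-x,\ L^*(\mu-\lambda)\bigr),\\
(1-t)q(m_1)+tq(m_2)&=\sigma_C(Lx-S\lambda).
\end{aligned}
\end{equation}
Letting $t\to0$ gives $P_A\le F_A$.
\end{proof}

\begin{Lem}\label{lem:cont}
If $S$ is invertible and $C$ is a strictly convex body, then $(S+N_C)^{-1}$ is a continuous single-valued map from $\R^p$ to $C$.
\end{Lem}

\begin{proof}
The values are nonempty by Fact~\ref{fact:HS}. Suppose that $S\lambda+\nu=S\lambda'+\nu'$ with $\nu\in N_C(\lambda)$, $\nu'\in N_C(\lambda')$ and $\lambda\ne\lambda'$. The nonnegative numbers $\langle\nu,\lambda-\lambda'\rangle$ and $\langle\nu',\lambda'-\lambda\rangle$ have sum zero, since $S$ is skew. So $\nu$ and $\nu'$ are normal to $C$ at the interior point $(\lambda+\lambda')/2$, and both vanish. This contradicts the invertibility of $S$. Finally, a map with closed graph and values in a compact set is continuous.
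\end{proof}

\begin{Ex}\label{ex:disc}
Let $S$ be the rotation of $\R^2$ by a right angle, $C$ the unit disc and $R_0=(S+N_C)^{-1}$. On $C$ we have $R_0=S^{-1}$. The cyclic sums of $R_0$ along the triangle $0,e_1,e_2$ are therefore $1$ and $-1$, according to the orientation. If $\dim X\ge2$ and $L:X\to\R^2$ is onto, then $L^*R_0L$ is uniquely representable, has bounded range and is not $3$-monotone. It is thus a counterexample to (I) and to the $3^*$ version of (II).
\end{Ex}

The density of model operators rests on the following interpolation formula. It can be seen as a discrete counterpart of Krauss's description of monotone operators by skew-symmetric saddle functions \cite{Krauss}. Let $\Delta=\operatorname{conv}\{e_1,\dots,e_p\}$ be the standard simplex of $\R^p$.

\begin{Lem}\label{lem:interp}
Let $\{(x_i,x_i^*)\}_{i=1}^p$ be monotone. Define $W:X\to\R^p$ and a skew-symmetric matrix $S$ by
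\[
Wx=(\langle x,x_i^*\rangle)_{i=1}^p,\qquad S_{ij}=\tfrac12\langle x_i+x_j,\,x_i^*-x_j^*\rangle .
\]
Then $W^*e_j=x_j^*$ and $Wx_j-Se_j\in N_\Delta(e_j)$ for every $j$.
\end{Lem}

\begin{proof}
The first identity is clear. The $j$-th coordinate of $Wx_j-Se_j$ minus its $i$-th coordinate equals
$\langle x_j,x_j^*-x_i^*\rangle+S_{ij}=\frac12\langle x_i-x_j,x_i^*-x_j^*\rangle\ge0$.
\end{proof}

\begin{Lem}\label{lem:det}
Let $B:\R^n\to\R^n$ be continuous and monotone, and let $r,\e>0$. There is a finite set $\Sigma\subseteq\Gr(B)$ such that $|v-Bu|<\e$ whenever $|u|\le r$ and $\Sigma\cup\{(u,v)\}$ is monotone.
\end{Lem}

\begin{proof}
Let $(y_i)$ be dense in $\R^n$. If the assertion fails, there are $(u_k,v_k)$ with $|u_k|\le r$, $|v_k-Bu_k|\ge\e$ and $\langle u_k-y_i,v_k-By_i\rangle\ge0$ for $i\le k$. We may assume that $u_k\to u$. If $(v_k)$ were unbounded, dividing by $|v_k|$ would give a unit vector $v$ with $\langle u-y_i,v\rangle\ge0$ for all $i$, which is absurd. So $(v_k)$ has a cluster point $v$, and $\Gr(B)\cup\{(u,v)\}$ is monotone. Maximality gives $v=Bu$, a contradiction.
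\end{proof}

\emph{For the rest of this section, $X$ is infinite dimensional.} Any finite family in $X^*$ can then be made linearly independent by an arbitrarily small perturbation. In other words, surjections are norm dense among the bounded linear maps $X\to\R^p$.

\begin{Prop}\label{prop:dense}
Model operators are dense in $\mathcal M(X)$. Those which belong to $\mathcal K_\rho(X)$ are dense in $\mathcal K_\rho(X)$.
\end{Prop}

\begin{proof}
Let $\{(x_i,x_i^*)\}_{i=1}^p$ be monotone. We can make the $x_i^*$ linearly independent by adding arbitrarily small functionals which vanish at $x_1,\dots,x_p$, and this preserves monotonicity. The map $W$ of Lemma~\ref{lem:interp} is then onto, and the graph of the model operator $W^*(S+N_\Delta)^{-1}W$ contains the perturbed points. This proves the first assertion.

For the second, let $A=T^*BT$ be cylindrical with $\|Ax\|<\rho$ for all $x$, and let $r,\e>0$. Let $\Sigma=\{(u_i,v_i)\}_{i=1}^p$ be given by Lemma~\ref{lem:det} for $B$, $r\|T\|$ and $\e$. Repeating a point if necessary, we assume that $p$ is even. Apply Lemma~\ref{lem:interp} to $\Sigma$ in the space $\R^n$ to obtain $W:\R^n\to\R^p$ and $S$. Choose surjections $L_k\to WT$ and invertible skew-symmetric matrices $S_k\to S$. The sets
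\[
C_k=\{\lambda\in\R^p:\ \operatorname{dist}(\lambda,\Delta)+|\lambda|^2/k\le2/k\}
\]
are strictly convex bodies which contain $\Delta$ and lie within distance $2/k$ of it. By Lemma~\ref{lem:cont}, the model operators $A_k=L_k^*(S_k+N_{C_k})^{-1}L_k$ are cylindrical. Their ranges lie in the sets $L_k^*C_k$, which converge in the Hausdorff distance to $\operatorname{conv}\{T^*v_1,\dots,T^*v_p\}$. Each $T^*v_i$ is a value of $A$, so $A_k\in\mathcal K_\rho(X)$ for large $k$.

We claim that $\sup_{\|x\|\le r}\|A_kx-Ax\|\le\e\|T\|$ for large $k$. Otherwise, along a subsequence, there are $x_k$ with $\|x_k\|\le r$ and $\|A_kx_k-Ax_k\|>\e\|T\|$. Write $A_kx_k=L_k^*\lambda_k$ with $L_kx_k-S_k\lambda_k\in N_{C_k}(\lambda_k)$. We may assume that $Tx_k\to u$ and $\lambda_k\to\lambda\in\Delta$. In the limit,
\[
|u|\le r\|T\|,\qquad Wu-S\lambda\in N_\Delta(\lambda),\qquad |W^*\lambda-Bu|\ge\e .
\]
On the other hand, Lemma~\ref{lem:interp} and the monotonicity of $S+N_\Delta$ give
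\[
\langle u-u_j,\,W^*\lambda-v_j\rangle=\langle Wu-Wu_j,\,\lambda-e_j\rangle\ge0\qquad(1\le j\le p).
\]
This contradicts the choice of $\Sigma$.
\end{proof}

\subsection{Generic Elements of \texorpdfstring{$\mathcal K_\rho(X)$}{K(X)}}

Since $X$ need not be separable, we use an approximate form of $P_A\le F_A$ which is uniform on bounded sets. For an integer $j\ge1$, consider the property
\begin{itemize}
\item[$(*_j)$] if $\|z\|\le j$ and $F_A(z)\le j$, there is $w\in Z$ with $\|w-z\|\le1/j$ and $P_A(w)\le F_A(z)+1/j$.
\end{itemize}
As $P_A$ is lsc, an operator which satisfies $(*_j)$ for every $j$ is uniquely representable.

\begin{Prop}\label{prop:robust}
Let $A_0\in\mathcal K_\rho(X)$ be a model operator and let $j\ge1$. Then $(*_j)$ holds throughout a neighborhood of $A_0$ in $\mathcal K_\rho(X)$.
\end{Prop}

\begin{proof}
Write $A_0=L^*(S+N_C)^{-1}L$ and put $\e=1/(3j)$. For $r>0$ let
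\[
G_r=\{(a,A_0a):\ \|a\|\le r\},\qquad F_r(z)=\sup_{m\in G_r}\{z\cdot m-q(m)\}.
\]

\noindent\textit{Step 1.} We show that for all large $r$ the following holds: if $z=(x,x^*)$ satisfies $\|z\|\le j$ and $F_r(z)\le j+1$, then there is $\lambda\in C$ with
\begin{equation}\label{eq:step1}
\|x^*-L^*\lambda\|\le\e,\qquad \sigma_C(Lx-S\lambda)\le F_r(z)+\e .
\end{equation}
Suppose that this fails for radii $r_k\to\infty$ and points $z_k=(x_k,x_k^*)$. For $a\in\ker L$ we have $A_0a=A_00$ and $\langle a,A_0a\rangle=0$. Using these points in the supremum gives
\[
j+1\ \ge\ F_{r_k}(z_k)\ \ge\ r_k\,\bigl\|x_k^*|_{\ker L}\bigr\|-j\|A_00\| .
\]
By the Hahn--Banach theorem, $\|x_k^*|_{\ker L}\|$ is the distance from $x_k^*$ to the finite-dimensional space $L^*\R^p$, so this distance tends to $0$. Along a subsequence, therefore, $x_k^*\to L^*\lambda$ and $Lx_k\to L\bar x$ for some $\lambda\in\R^p$ and $\bar x\in X$. For each $m\in\Gr(A_0)$ we get $z_k\cdot m\to(\bar x,L^*\lambda)\cdot m$, because the second coordinate of $m$ lies in $L^*\R^p$. Hence
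\[
F_{A_0}(\bar x,L^*\lambda)\le\liminf_k F_{r_k}(z_k)\le j+1 .
\]
By \eqref{eq:model}, $\lambda\in C$ and the left-hand side equals $\lim_k\sigma_C(Lx_k-S\lambda)$. So \eqref{eq:step1} holds for $z_k$ and $r_k$ when $k$ is large, a contradiction.\smallskip

\noindent\textit{Step 2.} Fix $t\in(0,1)$ so small that the last term in the first line of \eqref{eq:comb} has norm at most $\e$ for all $\|x\|\le j$ and $\lambda,\mu\in C$. For this $t$, the corresponding points \eqref{eq:two} form a bounded set. Fix $r$ so large that they all lie in $G_r$ and that Step~1 applies. Put $\delta=\e/(j+r)$, and let $A\in\mathcal K_\rho(X)$ satisfy $\|Aa-A_0a\|\le\delta$ for $\|a\|\le r$.

Let $z=(x,x^*)$ with $\|z\|\le j$ and $F_A(z)\le j$. Since $z\cdot m-q(m)=\langle x-a,a^*\rangle+\langle a,x^*\rangle$ for $m=(a,a^*)$, we have $F_r(z)\le F_A(z)+\e\le j+1$. Take $\lambda$ as in \eqref{eq:step1}, let $m_i=(a_i,A_0a_i)$ be the points \eqref{eq:two} associated with $x$ and $\lambda$, and put
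\[
w=(1-t)(a_1,Aa_1)+t(a_2,Aa_2).
\]
By \eqref{eq:comb} and \eqref{eq:step1}, $\|w-z\|\le\delta+2\e\le1/j$ and
\[
P_A(w)\le(1-t)\langle a_1,Aa_1\rangle+t\langle a_2,Aa_2\rangle\le\sigma_C(Lx-S\lambda)+r\delta\le F_A(z)+3\e .
\]
Thus $A$ satisfies $(*_j)$.
\end{proof}

\mainproof{Theorem~A(i)}
By Propositions~\ref{prop:dense} and~\ref{prop:robust}, each property $(*_j)$ holds on a dense open subset of $\mathcal K_\rho(X)$. So unique representation is generic.

Next, let $\mathcal P_j$ be the set of $A\in\mathcal K_\rho(X)$ for which there is $\eta>0$ such that
\[
\|x\|,\|y\|\le j,\quad\|Ax-Ay\|\ge1/j-\eta\quad\Longrightarrow\quad\langle x-y,Ax-Ay\rangle\ge\eta .
\]
This set is open: a map within $\eta/(8j)$ of $A$ on the ball of radius $j$ satisfies the same condition with $\eta/2$. To see that it is dense, let $A=T^*BT$ be cylindrical with $\|Ax\|<\rho$ for all $x$. The Yosida approximations $B_s=B\circ(I+sB)^{-1}$, $s>0$, take their values in the range of $B$ and satisfy
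\[
\langle u-u',B_su-B_su'\rangle\ge s|B_su-B_su'|^2,\qquad |(I+sB)^{-1}u-u|\le s|Bu|;
\]
see \cite[Chapter~23]{BC}. The first inequality gives $T^*B_sT\in\mathcal P_j$, and the second gives $T^*B_sT\to A$ as $s\to0$. If $A\in\bigcap_j\mathcal P_j$, then $\langle x-y,Ax-Ay\rangle=0$ forces $Ax=Ay$, so $A$ is paramonotone.

Finally, the $3$-monotone maps form a closed set. Given $A=T^*BT$ as above, choose $L:X\to\R^2$ with $\|L\|<\rho$ such that $(T,L)$ maps onto $\R^{n+2}$. With $R_0$ as in Example~\ref{ex:disc}, the cylindrical maps $(1-s)A+sL^*R_0L$, $0<s<1$, belong to $\mathcal K_\rho(X)$ and tend to $A$ as $s\to0$. None of them is $3$-monotone, because $A$ is constant on $\ker T$ and $L(\ker T)=\R^2$. Hence the $3$-monotone maps are nowhere dense.\hfill$\square$

\begin{Rem}
For $\rho<\infty$ these generic maps have bounded range. So in every infinite-dimensional Banach space, conjecture (II) fails even for continuous single-valued operators which are both paramonotone and $3^*$-monotone.
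\end{Rem}

\subsection{Representative Functions under Graph Convergence}

By \eqref{eq:finite}, a neighborhood in $\mathcal M(X)$ constrains only finitely many points of a graph. We shall add further points in directions orthogonal to these.

\begin{Lem}\label{lem:fresh}
For every finite set $\Sigma\subseteq Z$ and every $\alpha\in\R$, there is $\zeta\in Z$ such that $\zeta\cdot z=0$ for all $z\in\Sigma$, $q(\zeta)=\alpha$ and $\|\zeta\|\le5\sqrt{|\alpha|}$.
\end{Lem}

\begin{proof}
Let $H$ be the span of the first coordinates of the points of $\Sigma$, and $Y$ the common kernel of their second coordinates. By Riesz's lemma, the unit sphere of $Y$ contains an infinite $\frac34$-separated sequence. Its terms cannot all lie within $\frac14$ of $H$, since $H$ contains no bounded infinite $\frac14$-separated sequence. So some unit vector $y\in Y$ has $\operatorname{dist}(y,H)>\frac14$. Choose $y^*\in X^*$ vanishing on $H$ with $\langle y,y^*\rangle=1$ and $\|y^*\|\le4$. Then $\zeta=\sqrt{|\alpha|}\,(y,\operatorname{sign}(\alpha)y^*)$ has the required properties.
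\end{proof}

\begin{Lem}\label{lem:split}
Let $A\in\mathcal M(X)$, $\Sigma\subseteq\Gr(A)$ and $(z,t)\in\epi F_A$. Suppose that $q(\zeta)=t-q(z)$ and that $\zeta\cdot z'=0$ for all $z'\in\Sigma\cup\{z\}$. Then there is $B\in\mathcal M(X)$ with $\Sigma\subseteq\Gr(B)$ and $P_B(z)\le t$.
\end{Lem}

\begin{proof}
We have $q(2\zeta)\ge0$, since $t\ge F_A(z)\ge q(z)$. For $m\in\Sigma$,
\[
q(z\pm\zeta-m)=q(z-m)+q(\zeta)=t-z\cdot m+q(m)\ge0 .
\]
So $\Sigma\cup\{z+\zeta,z-\zeta\}$ is monotone. Let $B$ be a maximal monotone extension of this set. As $q(z\pm\zeta)=t$, convexity gives $P_B(z)\le t$.
\end{proof}

\begin{Lem}\label{lem:open}
For every open set $O\subseteq Z\times\R$, the set $\{B\in\mathcal M(X):\ \epi P_B\cap O\ne\varnothing\}$ is open.
\end{Lem}

\begin{proof}
An operator $B$ belongs to this set exactly when $O$ contains a finite convex combination of points $(m_i,q(m_i)+s_i)$ with $m_i\in\Gr(B)$ and $s_i\ge0$. The combination stays in $O$ when the $m_i$ are moved slightly.
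\end{proof}

\mainproof{Theorem~B}
Fix $z\in Z$. If $t<F_A(z)$, then $z\cdot m-q(m)>t$ for some $m\in\Gr(A)$. This inequality persists for points near $z$ and $m$. As $h_B\ge F_B$, we obtain $h^-\ge F_A$. Likewise, Lemma~\ref{lem:open} and $h_B\le P_B$ give $h^+\le P_A$. It remains to prove the reverse inequalities.\smallskip

\noindent\textit{Step 1: $h^-\le F_A$.} Suppose that $t=F_A(z)$ is finite. By \eqref{eq:finite} and Lemmas~\ref{lem:fresh} and~\ref{lem:split}, every neighborhood of $A$ contains an operator $B$ with $h_B(z)\le P_B(z)\le t$. Hence $h^-(z)\le t$.\smallskip

\noindent\textit{Step 2: $h^+\ge P_A$.} Let $t<P_A(z)$. There are $\ell\in Z^*$ and $\beta\in\R$ with $\ell-\beta\le P_A$ and $\ell(z)-\beta>t$. Write $\ell(x,x^*)=\langle x,y^*\rangle+y^{**}(x^*)$ with $y^*\in X^*$ and $y^{**}\in X^{**}$.

Let $\mathcal U$ be a neighborhood of $A$, with $\Sigma$ as in \eqref{eq:finite}. By Fact~\ref{fact:Helly}, there is $w=(y,y^*)\in Z$ with $\|y\|\le\|y^{**}\|+1$ and $w\cdot z'=\ell(z')$ for all $z'\in\Sigma\cup\{z\}$. Apply Lemma~\ref{lem:fresh} to $\Sigma\cup\{z,w\}$ and $\alpha=\beta-q(w)$, and put $\bar m=w+\zeta$. Then
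\[
q(\bar m)=\beta,\qquad \bar m\cdot z'=\ell(z')\quad(z'\in\Sigma\cup\{z\}),\qquad\|\bar m\|\le K,
\]
where $K>0$ depends only on $\ell$ and $\beta$. For $m\in\Sigma$ we have
\[
q(\bar m-m)=\beta-\ell(m)+P_A(m)\ge0 .
\]
Let $B$ be a maximal monotone extension of $\Sigma\cup\{\bar m\}$. Then $B\in\mathcal U$, and for every $z'\in Z$
\[
h_B(z')\ge z'\cdot\bar m-q(\bar m)\ge\ell(z)-\beta-K\|z'-z\| .
\]
Thus $h_B\ge t$ on the ball of center $z$ and radius $(\ell(z)-\beta-t)/K$. This radius does not depend on $\mathcal U$, so $h^+(z)\ge t$.\smallskip

We have shown that $h^-=F_A$ and $h^+=P_A$. Since $F_A\le h_A\le P_A$, the equivalence of (i) and (ii) follows.\hfill$\square$\medskip

In infinite-dimensional reflexive spaces we obtain a valid substitute for conjecture (I): skew matrices and normal cones produce all uniquely representable operators, once they are combined and limits are taken.

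\begin{Cor}
Let $X$ be reflexive and infinite dimensional. An operator $A\in\mathcal M(X)$ is uniquely representable if and only if $F_A$ is the epi-limit of a net of functions of the form \eqref{eq:model}.
\end{Cor}

\begin{proof}
By Proposition~\ref{prop:dense}, some net of model operators converges to $A$. If $A$ is uniquely representable, their Fitzpatrick functions epi-converge to $F_A$ by Theorem~B. Conversely, the functions \eqref{eq:model} satisfy \eqref{eq:add}, and this inequality passes to epi-limits.
\end{proof}

We now prove Theorem~A(ii), which is the case $X_0=\{0\}$, $G=\varnothing$ of the next result. If $X=X_0\oplus Y$ with closed summands, we identify $X^*$ with $X_0^*\oplus Y^*$.

\begin{Thm}\label{thm:ext}
Let $X=X_0\oplus Y$, where $Y$ is infinite dimensional, and let $G\subseteq X_0\times X_0^*$ be monotone. Then $\mathcal M_G=\{A\in\mathcal M(X):G\subseteq\Gr(A)\}$ is a nonempty Baire space. If $X^*$ is separable, a generic element of $\mathcal M_G$ is uniquely representable.
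\end{Thm}

\begin{proof}
The space is nonempty by Zorn's lemma. Let $\mathcal O_0$ be a nonempty open subset of $\mathcal M_G$, and let $\mathcal O_1,\mathcal O_2,\dots$ be dense open subsets. By induction we choose $A_k\in\mathcal M_G$ and open balls $U_{k,1},\dots,U_{k,n_k}$ of radius at most $2^{-k}$, centered at points of $\Gr(A_k)$, such that
\[
[U_{k,1},\dots,U_{k,n_k}]\cap\mathcal M_G\subseteq\mathcal O_k,\qquad n_k\le n_{k+1},\qquad\overline{U_{k+1,i}}\subseteq U_{k,i}\quad(i\le n_k).
\]
Indeed, density allows us to take $A_{k+1}\in\mathcal O_{k+1}\cap[U_{k,1},\dots,U_{k,n_k}]$, and then to choose small balls around points of its graph. For each index $i$ which occurs, the centers of the $U_{k,i}$ converge to a point $m_i$ lying in all these balls. The union of $G$ and the points $m_i$ is monotone, by continuity of $q$. Any maximal monotone extension of it belongs to every $\mathcal O_k$. So $\mathcal M_G$ is a Baire space.

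If $X^*$ is separable, then $Z\times\R$ has a countable base. For $O$ in this base, the set
\[
\mathcal E_O=\{B\in\mathcal M_G:\ \epi P_B\cap O\ne\varnothing\}
\]
is open by Lemma~\ref{lem:open}, so its boundary in $\mathcal M_G$ is closed and nowhere dense. It suffices to show that every $A\in\mathcal M_G$ which is not uniquely representable lies in one of these boundaries.

Choose $(z,t)\in\epi F_A\setminus\epi P_A$ and a basic set $O$ which contains $(z,t)$ and misses $\epi P_A$. Then $A\notin\mathcal E_O$. Let $\Sigma\subseteq\Gr(A)$ be finite. Apply Lemma~\ref{lem:fresh} in $Y$ to the projection of $\Sigma\cup\{z\}$ onto $Y\times Y^*$, with $\alpha=t-q(z)$. The resulting $\zeta\in Y\times Y^*$ is orthogonal to $G\cup\Sigma\cup\{z\}$. Lemma~\ref{lem:split}, applied to $G\cup\Sigma$, gives $B\in\mathcal E_O$ with $\Sigma\subseteq\Gr(B)$. By \eqref{eq:finite}, $A$ lies in the closure of $\mathcal E_O$.
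\end{proof}

\section{Case of Finite-Dimensional Spaces}

Throughout this section, except in Proposition~\ref{prop:nowhere}, $X$ is finite dimensional and $A\in\mathcal M(X)$. We write
\[
D=\cconv\Gr(A),\qquad V=\operatorname{span}\Gr(A),\qquad V^\perp=\{d\in Z:\ d\cdot z=0\text{ for all }z\in V\}.
\]
Since $\operatorname{conv}\Gr(A)\subseteq\dom P_A\subseteq D$, the sets $\dom P_A$ and $D$ have the same relative interior $\rint D$.

\subsection{Structure of the Graph}

If $m'\in\Lambda(m)$, then $q$ is affine on $[m,m']$. Hence $F_A\le q$ on this segment, which therefore lies in $\Gr(A)$. Also, the affine minorant $z\mapsto z\cdot m-q(m)$ of $F_A$ agrees with $P_A$ on $\Lambda(m)$. As $P_A$ is convex and lsc, it follows that
\begin{equation}\label{eq:cell}
F_A(z)=P_A(z)=z\cdot m-q(m)\qquad\text{for all }z\in\cconv\Lambda(m).
\end{equation}
We call $(d,\tau)\in Z\times\R$ a \emph{null constraint} if $q(d)=0$ and $m\cdot d\le\tau$ for all $m\in\Gr(A)$.

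\begin{Lem}\label{lem:null}
{\normalfont(i).} If $(d,\tau)$ is a null constraint, then $z\cdot d\le\tau$ for all $z\in\dom F_A$.\smallskip\\
{\normalfont(ii).} If in addition $m\in\Gr(A)$ and $m\cdot d=\tau$, then $m+td\in\Lambda(m)$ for all $t\ge0$.\smallskip\\
{\normalfont(iii).} If $A$ is uniquely representable and $0\in\Gr(A)$, then $(d,0)$ is a null constraint for every $d\in V^\perp$. Hence $m+V^\perp\subseteq\Lambda(m)$ for every $m\in\Gr(A)$.
\end{Lem}

\begin{proof}
For $t\ge0$ we have
\[
q(z)+t\,z\cdot d=q(z+td)\le F_A(z+td)\le F_A(z)+t\tau .
\]
Letting $t\to\infty$ gives (i). In (ii), equality holds throughout for $z=m$, so $m+td\in\Gr(A)$. In (iii), $q\ge0$ on $\Gr(A)$, so $P_A(d)=F_A(d)=0$. Thus $d\in D\subseteq V$ and $2q(d)=d\cdot d=0$.
\end{proof}

Let $\mathcal Q\subseteq Z\times\R\times\R$ be the closed convex cone generated by $(0,0,1)$ and the points $(m,1,q(m))$, $m\in\Gr(A)$. It contains $(z,1,t)$ whenever $(z,t)\in\epi P_A$.

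\begin{Lem}\label{lem:atoms}
Suppose that $A$ is uniquely representable and $0\in\Gr(A)$. Then every element of $\mathcal Q$ is a finite sum
\[
\sum_i\lambda_i\,(m_i,1,q(m_i))+\sum_k(d_k,0,\tau_k),
\]
where $\lambda_i>0$, $m_i\in\Gr(A)$ and the $(d_k,\tau_k)$ are null constraints.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:null}(iii), we can write $V=V_0\oplus V^\perp$, and the projection onto $V_0$ maps $\Gr(A)$ into $G_0:=\Gr(A)\cap V_0$ without changing $q$. Let $\mathcal G$ be the closure of the set of nonnegative multiples of $(0,0,1)$ and of the points $(m,1,q(m))$, $m\in G_0$. Every element of $\mathcal Q$ is the sum of an element of $\cconv\mathcal G$ and a term $(d,0,0)$ with $d\in V^\perp$. The latter has the required form.

We claim that $\operatorname{conv}\mathcal G$ is closed. Take $w\in\rint D$. There are $c\in\R$ and $\delta>0$ such that $F_A(w+v)\le c$ for all $v\in V$ with $\|v\|\le\delta$. For $m\in G_0$ this gives
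\[
q(m)-w\cdot m+c\ \ge\ \sup\{v\cdot m:\ v\in V,\ \|v\|\le\delta\},
\]
and the right-hand side defines a norm on $V_0$. Since also $q(m)\ge0$, the linear functional $\ell(z,s,t)=2t-w\cdot z+(c+1)s$ dominates a positive multiple of the norm on $\mathcal G$. Hence $\mathcal G\cap\{\ell=1\}$ is compact. Its convex hull is a compact base of the cone $\operatorname{conv}\mathcal G$, which proves the claim.

It remains to examine the elements of $\mathcal G$. Nonnegative multiples of $(0,0,1)$ correspond to null constraints with $d=0$. Consider a limit of points $\lambda_n(m_n,1,q(m_n))$. If $\lim\lambda_n>0$, the limit has the same form, because $\Gr(A)$ is closed. Otherwise it is $(d,0,\tau)$, where $q(d)=\lim\lambda_n^2q(m_n)=0$. For $m\in\Gr(A)$, multiplying $m\cdot m_n\le q(m)+q(m_n)$ by $\lambda_n$ and passing to the limit gives $m\cdot d\le\tau$.
\end{proof}

\mainproof{Theorem~C}
Assume $(C_1)$ and $(C_2)$. By \eqref{eq:cell}, $F_A=P_A$ on $\rint D$. Both functions are convex and lsc, so taking limits along segments \cite[Corollary~7.5.1]{Rock} gives equality on $D$. Outside $D$ we have $F_A=+\infty$, by $(C_2)$ and Lemma~\ref{lem:null}(i). Thus $F_A=P_A$.

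Conversely, assume $F_A=P_A$. All the conditions are invariant under translations of the graph, so we may suppose that $0\in\Gr(A)$. For $z\in\dom F_A$, the linear functional
\[
\ell_z(w,s,t)=t-z\cdot w+sF_A(z)
\]
is nonnegative on both kinds of terms in Lemma~\ref{lem:atoms}, by the definition of $F_A$ and Lemma~\ref{lem:null}(i). If it vanishes at an element of $\mathcal Q$, it therefore vanishes on each term of the decomposition of that element.

Let $z\in\rint D$. Then $F_A$ has a subgradient at $z$, so Fact~\ref{fact:F} gives $w\in Z$ with $F_A(z)+P_A(w)=z\cdot w$. This says that $\ell_z$ vanishes at $(w,1,P_A(w))\in\mathcal Q$. The decomposition of this point contains a term of the first kind. Hence $F_A(z)=z\cdot m-q(m)$ for some $m\in\Gr(A)$. In turn, this says that $\ell_m$ vanishes at $(z,1,F_A(z))\in\mathcal Q$. Decomposing the latter point, we obtain
\[
z=\sum_i\lambda_im_i+\sum_kd_k,\qquad\sum_i\lambda_i=1,\qquad q(m-m_i)=0,\qquad m\cdot d_k=\tau_k .
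\]
So $m_i\in\Lambda(m)$, and each $d_k$ is a recession direction of $\cconv\Lambda(m)$ by Lemma~\ref{lem:null}(ii). Therefore $z\in\cconv\Lambda(m)$, which proves $(C_1)$.

Now let $z\notin D$. There are $v\in Z$ and $\tau\in\R$ with $m\cdot v\le\tau<z\cdot v$ for all $m\in\Gr(A)$. For $t>0$ we have $P_A(tv)=F_A(tv)\le t\tau$, so $(v,1/t,\tau)\in\mathcal Q$. Hence $(v,0,\tau)\in\mathcal Q$, and by Lemma~\ref{lem:atoms} the pair $(v,\tau)$ is a sum of null constraints. One of them is violated by $z$. This proves $(C_2)$.\hfill$\square$

\subsection{Paramonotone and Differentiable Operators}

In finite dimensions, each of the two alternatives in conjecture (I) holds under a natural hypothesis.

\begin{Thm}\label{thm:rigid}
Let $X$ be finite dimensional and let $A$ be uniquely representable.\smallskip\\
{\normalfont(i).} If $A$ is paramonotone, then $A=\partial f$ for a proper convex lsc function $f$.\smallskip\\
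{\normalfont(ii).} If $A:X\to X^*$ is single-valued and G\^ateaux differentiable, then $A-A0$ is linear and skew.
\end{Thm}

\begin{proof}
We may assume that $0\in\Gr(A)$.\smallskip

\noindent(i). \textit{Step 1: local potentials.} Let $(u,u^*)\in V^\perp$. By Lemma~\ref{lem:null}(iii) and paramonotonicity, $(tu,0)\in\Gr(A)$ for all $t\in\R$. Monotonicity then forces $\langle u,a^*\rangle=0$ for all $a^*\in\operatorname{Im}A$, that is, $(u,0)\in V^\perp$. So $V^\perp$ is a product of subspaces, and consequently $V=V_1\times V_2$ with $V_1\subseteq X$ and $V_2\subseteq X^*$. Let $U$ be the projection of $\rint D$ onto $X$. It is convex and open in $V_1$, and $\dom A\subseteq\overline U$.

Given $(x,x^*)\in\rint D$, use $(C_1)$ to choose $m=(a,a^*)\in\Gr(A)$ with $(x,x^*)\in\cconv\Lambda(m)$. By paramonotonicity, $\Lambda(m)$ lies in the closed convex set $A^{-1}(a^*)\times X^*$, so $a^*\in Ax$. By \eqref{eq:cell}, $a^*$ is also a subgradient of $F_A(\cdot,x^*)$ at $x$. Because $V$ is a product, $(y,x^*)\in\rint D$ for all $y\in U$ near $x$, and the same argument applies at these points. Thus $U\subseteq\dom A$, and every point of $U$ has a convex neighborhood in $U$ carrying a finite convex function $g$ such that
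\begin{equation}\label{eq:local}
Ay\cap\partial g(y)\ne\varnothing\qquad\text{for all $y$ in this neighborhood.}
\end{equation}

\noindent\textit{Step 2: a global potential.} For $x,y\in U$ put
\[
I(x,y)=\int_0^1\langle y-x,a^*(t)\rangle\,dt,\qquad\text{where }a^*(t)\in A(x+t(y-x)).
\]
By monotonicity, the integrand is nondecreasing, and outside a countable set it does not depend on the selection. So $I$ is well defined, antisymmetric and additive along segments. In each neighborhood from \eqref{eq:local} we have $I(x,y)=g(y)-g(x)$. Subdividing a triangle of $U$ into sufficiently small ones, we see that the sum of $I$ around it is zero. Hence $I(x,y)=f_0(y)-f_0(x)$ for a function $f_0:U\to\R$, which is convex because the integrands are nondecreasing. Extend $f_0$ by $+\infty$ and let $f$ be its lsc hull. Then $f$ is proper and agrees with $f_0$ on $U$.

Let $(x,x^*)\in\Gr(A)$ and $y\in U$. For $0<s<1$ the point $x_s=x+s(y-x)$ lies in $U$, and monotonicity gives
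\[
f(y)-f(x_s)=I(x_s,y)\ge(1-s)\langle y-x,x^*\rangle .
\]
Letting $s\to0$ yields $f(y)\ge f(x)+\langle y-x,x^*\rangle$ for all $y\in U$, and hence for all $y\in X$. Thus $A\subseteq\partial f$, and equality follows from maximality.\smallskip

\noindent(ii). Let $m=(a,Aa)$. The form $q$ is nonnegative on the graph of the derivative of $A$ at $a$, so its zeros there form a subspace $H_m$. Since $\Lambda(m)$ is a union of segments of $\Gr(A)$ issuing from $m$, we have $\Lambda(m)=\Gr(A)\cap(m+H_m)$. For $m',m''$ in this set, $q(m'-m'')=0$, so $[m',m'']\subseteq\Gr(A)$. Hence $\Lambda(m)$ is closed and convex. Now $(C_1)$ gives $\Gr(A)=D$, so $A$ is linear. Then $\dim V^\perp=\dim V$, and Lemma~\ref{lem:null}(iii) gives $V^\perp=V$. Thus $q=0$ on $\Gr(A)$.
\end{proof}

The functions $f$ which occur in (i) are listed in \cite[Theorem~4.18]{AD}. That list therefore describes all paramonotone uniquely representable operators in finite dimensions.

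\mainproof{Theorem~D}
If $\dim X<\infty$, apply Theorem~\ref{thm:rigid}(i). Otherwise, Theorem~A(i) and Baire's theorem give a paramonotone uniquely representable operator which is not $3$-monotone, hence not a subdifferential.\hfill$\square$\medskip

We finally show that Theorem~A depends on both the dimension and the topology. In a Hilbert space $X$, use the coordinates $(x,x^*)=(u+v,u-v)$, in which $q=\|u\|^2-\|v\|^2$. By Minty's theorem \cite{Minty}, maximal monotone operators correspond to the graphs $v=\Theta u$ of nonexpansive maps $\Theta:X\to X$. Uniform convergence of these maps on bounded sets is the topology considered in \cite{Wang}. In finite dimensions it coincides with graph convergence.

\begin{Prop}\label{prop:nowhere}
In every nonzero Hilbert space, the uniquely representable operators are nowhere dense for uniform convergence of the maps $\Theta$ on bounded sets. In particular, they are nowhere dense in $\mathcal M(X)$ when $\dim X<\infty$.
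\end{Prop}

\begin{proof}
Let $\Pi$ be the projection onto the ball of center $0$ and radius $2r$. For any nonexpansive $\Theta$, the map $\Theta\circ(I-\Pi)$ is nonexpansive, lies uniformly within $2r$ of $\Theta$, and is constant on this ball. So it suffices to show that $A$ is not uniquely representable if its map $\Theta$ lies within $r/3$ of a constant on this ball.

After a translation, the constant is $0$, and then $\|\Theta u\|\le r/3+\max\{\|u\|-2r,0\}$. Let $z$ have coordinates $(0,v)$ with $\|v\|=r$, so that $q(z)=-r^2$. Then
\[
F_A(\pm z)=-r^2+\sup_{u\in X}\bigl\{\|\Theta u\mp v\|^2-\|u\|^2\bigr\}\le-r^2+\tfrac{16}{9}r^2 .
\]
Hence $F_A(z)+F_A(-z)<2r^2=z\cdot(-z)$, which violates \eqref{eq:add}.
\end{proof}

\begin{Rem}
Theorem~C is a geometric criterion, and we have not derived from it a list of formulas. It remains open whether the uniquely representable operators on $\R^n$, $n\ge2$, admit an explicit parametrization beyond the two cases of Theorem~\ref{thm:rigid}.
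\end{Rem}

\end{document}
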